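\documentclass[aps,pra,reprint,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Permanent charge localization in a translation invariant $U(1)$ fracton model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a three-dimensional fracton model with conserved $U(1)$ charge, whose Gauss law is the lattice Laplacian, and prove that its relaxation time is {\it infinite}. For every sufficiently weak local perturbation that respects the Gauss law, and at {\it every} temperature, a charge fluctuation of wavelength $\ell$ retains all but a fraction $O(1/\ell)$ of its autocorrelation for all times, uniformly in system size. At low density individual fractons are localized as well. If all charges have the same sign, this remains true far from equilibrium, for dynamics of any range and strength. Heat is not localized: for arbitrary on-shell interactions, any nonzero incoherent hopping of neutral excitations transports energy at least diffusively. The model thus realizes the thermal metal and charge insulator conjectured by Prem, Haah, and Nandkishore. We also show that the better known $U(1)$ fracton models, which have two coprime moves, admit no comparable guarantee of local memory.
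\end{abstract}

\maketitle

\section{Introduction and Motivation}
\label{intro}

A many body localized system remembers its initial conditions forever, but it relies on quenched disorder to do so~\cite{NH}. Whether a clean system can do the same is a question shared by the theories of localization and of glasses. Fracton models~\cite{Chamon,Haah,VHF} are natural candidates, since a selection rule forbids their elementary charges from moving on their own.

Prem, Haah, and Nandkishore~\cite{PHN} examined how far this immobility survives at temperature $T>0$. For type~II models with charge gap $W$, they argued that fractons subdiffuse until a relaxation time $\exp(cW^2/T^2)$. They also conjectured that fracton models with a conserved $U(1)$ charge could conduct heat while insulating charge. For the $\mathbb Z_2$ models the relaxation time is now known to be finite in the principal examples. In the triangular plaquette model it lies between $e^{c/T^2}$ and $\exp(e^{C/T})$~\cite{BHM}, and the cubic code, despite its long memory time~\cite{BH}, thermalizes rapidly at every $T>0$~\cite{SCCW}.

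For $U(1)$ models~\cite{Pretko,BB,Gromov} the standard expectation is subdiffusive hydrodynamics~\cite{GLN}, even when all harmonic moments of the charge are conserved~\cite{HLN}. Hilbert space fragmentation can give exact localization~\cite{KHN,Sala}, but this depends on the range of the gates and on the filling~\cite{MKH}. The work closest to ours is that of Lehmann, Sala, Pollmann, and Rakovszky~\cite{LSPR}, who introduced discrete Laplacian models. They proved bulk localization for the smallest nontrivial spin and the shortest gate. For larger spins they established memory at the boundary, and their two-dimensional simulations showed subdiffusive decay in the bulk.

Here we prove that in three dimensions the Laplacian selection rule localizes charge permanently, whatever the size of the local Hilbert space and whatever the temperature. We first exhibit quasi-local integrals of motion, which make the relaxation time infinite. We then show that long wavelength charge fluctuations are frozen {\it completely}. At low temperature this is because neutral clusters of charges are necessarily compact. At high temperature it is because the Coulomb field of the charges is conserved modulo one. We next show that heat flows in the same model, and finally identify why the localization fails in the scalar charge theory and in the $U(1)$ cubic code.

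Our algebraic tools come from other fields. Invariants modulo one are the toppling invariants of sandpiles~\cite{Dhar,HJL}, and their summable versions are the homoclinic points of Refs.~\cite{SV,LSV}. Lind and Schmidt~\cite{LS} used homoclinic points to prove a gap theorem for multiples of a polynomial, of which our Lemma~\ref{count} is a counting version. The high temperature argument is related in spirit to the reconstruction of a field from its values modulo one~\cite{GS} and to the localization of integer-valued membranes~\cite{CDH}. What is new here is the resulting all-time bounds on the dynamics.

\section{$U(1)$ Fracton Models}
\label{model}

We work in a cube $\Omega\subset\mathbb Z^3$ of side $L$. Each site carries $q$ qubits of charge $+1$, $q$ qubits of charge $-1$, and one neutral qubit, where $q$ is arbitrary but fixed. Let $\rho_x$ be the net charge at $x$, $n_x$ the number of occupied charged qubits, and $\tau_x\in\{0,1\}$ the neutral occupation. The unperturbed Hamiltonian is
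\beq
H_0=\sum_x h_x,\qquad h_x=\frac W2\,n_x+\varepsilon\,\tau_x ,
\eeq
with $W,\varepsilon>0$.

We identify a finitely supported integer function $c$ with the Laurent polynomial $\sum_x c_xX^x$, so that products are convolutions. Its {\it weight} is $\|c\|=\sum_x|c_x|$. A $U(1)$ fracton model is specified by its moves, the elementary charge patterns that can be created locally. Our model has the single move
\beq
\label{laplace}
f=6-\sum_{i=1}^3\left(X_i+X_i^{-1}\right).
\eeq
Integer multiples $fh$ are called {\it neutral}. Two configurations belong to the same {\it sector} if their difference is neutral, and an operator is {\it admissible} if it has no matrix elements between different sectors.

This is the selection rule of a gauge theory with an integer electric field and Gauss law $\rho=fE$, which is the scalar charge law of Ref.~\cite{Pretko} restricted to $E^{ij}\propto\delta^{ij}$. Any gauge invariant local operator changes $\rho$ by $f\,\delta E$. Equivalently, admissible operators are those that conserve all discrete harmonic moments of $\rho$, including the total charge.

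The polynomial $f$ is irreducible. Indeed $-X_1f=X_1^2-bX_1+1$, and a factorization would force $b=\pm(u+u^{-1})$ for a monomial $u$, whereas $b$ has five terms. Moreover $f$ divides no binomial $1-X^v$ with $v\ne0$, since the support of a nonzero multiple of $f$ is three-dimensional. Hence $(1-X^v)c$ is neutral only if $c$ is. No cluster with nontrivial charge can be translated, and the model is of type~II.

We allow the perturbations
\beq
\label{H}
H=H_0+V,\qquad V=\sum_xV_x,\qquad \|V_x\|\le\Lambda ,
\eeq
where the $V_x$ are translates of an arbitrary admissible Hermitian operator of range $r_0$. Terms extending outside $\Omega$ are omitted. For $q\ge6$, such terms can create the composite $f$ from the vacuum, scatter it off fractons, or convert it into a neutral excitation.

More generally, an {\it admissible evolution} is a channel $\omega\mapsto\omega'=\sum_jM_j\omega M_j^\dagger$ with admissible Kraus operators. This includes time dependent Hamiltonians and admissible couplings to a bath. We measure the relaxation of a Hermitian observable $A$ by
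\beq
\D(A)=\sum_j\Tr\left(\omega\,[A,M_j]^\dagger[A,M_j]\right).
\eeq
For unitary evolution this is $\av{(A(t)-A)^2}$. For any evolution that preserves $\omega$, the real part of the normalized connected autocorrelation of $A$ is $1-\D(A)/(2\Var A)$.

Suppose that $O$ is a real function of the sector. It commutes with every $M_j$, so $[A,M_j]=(A-O)M_j-M_j(A-O)$, and
\beq
\label{mazur}
\D(A)\le2\av{(A-O)^2}_\omega+2\av{(A-O)^2}_{\omega'} .
\eeq
This is a form of Mazur's bound~\cite{Mazur}. Our task is to approximate the charge by functions of the sector.

\section{Charge Localization}
\label{charge}

Fix a smooth, compactly supported function $\psi$, and for $\ell\ge1$ and any center $x_0$ define
\beq
\phi_x=\psi\Big(\frac{x-x_0}{\ell}\Big),\qquad Q_\phi=\sum_{x\in\Omega}\phi_x\rho_x .
\eeq
We write $\beta=1/T$. Constants $c,C$ may change from line to line, but never depend on $L$, $\ell$, or time. Our main result is the following.

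\begin{theorem}
\label{main}
There is $\lambda_0(q,r_0)>0$ with the following property. Let $\Lambda\le\lambda_0W$, and let $\omega$ be the Gibbs state of $H$ at any temperature $0<T\le\infty$. Then every admissible evolution that preserves $\omega$, and in particular $e^{-iHt}$ for every $t$, satisfies
\beq
\label{area}
\D(Q_\phi)\le C\ell^2 ,
\eeq
where $C$ depends only on $q$, $r_0$, and $\psi$. If $\sum_{x\in\Omega}\phi_x^2\ge c_0\ell^3$ for some fixed $c_0>0$, then $\Var Q_\phi\ge c(T)\,\ell^3$ for large $\ell$, with $c(T)>0$.
\end{theorem}

The normalized autocorrelation of $Q_\phi$ is therefore at least $1-O(1/\ell)$ for all times. Diffusion, or subdiffusion with any exponent, would eventually bring $\D(Q_\phi)$ to order $\ell^3$.

Weakness of $V$ is needed only to control the state. Applying the theorem to $\omega\propto e^{-\beta H_0}$ covers all admissible interactions that commute with $H_0$, of any range and strength. At $T=\infty$ it covers every admissible Hamiltonian.

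We prove Eq.~\eqref{area} separately at low and high temperature. The bound on the variance, which says that the system is compressible, is derived in App.~\ref{compress}.

\subsection{Integrals of motion}
\label{lioms}

Much of the low density theory holds in any dimension $d$, for any irreducible move $f$ of zero total charge that is {\it atoral}~\cite{LSV}. By this we mean that there are an integer Laurent polynomial $g$ and a real function $w$ with
\beq
\label{homoclinic}
fw=g,\qquad \|w\|<\infty,\qquad f\nmid g .
\eeq

To construct these, suppose that $f\nmid g_0$ and that the Fourier transforms obey $|\hat g_0|^2\le C|\hat f|$. For the Laplacian in $d\ge2$ we can take $g_0=1-X_1$. For any $f$ that does not divide its mirror image, such as $1+X_1-X_2-X_3$, we can take $g_0=f(X^{-1})$. Put $g=g_0^n$ with $n=5d+4$. The derivatives of $\hat g\hat f^*/(|\hat f|^2+\eta)$ up to order $d$ are bounded by $C|\hat f|^{(n-d)/2-2d-2}=C$, uniformly in $0<\eta\le1$. Letting $\eta\to0$ shows that $\hat w=\hat g/\hat f$ has $d$ square integrable derivatives, so $w$ is summable. Since $f$ is prime, $f\nmid g$.

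Adding $fh$ to $\rho$ changes $w\rho$ by the integer function $gh$. Consequently
\beq
\Theta_x=\exp\Big(2\pi i\sum_yw_{x-y}\rho_y\Big)
\eeq
commutes with every admissible operator. It is quasi-local, since truncating the sum at radius $r$ changes it by at most $2\pi q\sum_{|y|>r}|w_y|$ in norm. It is not constant, since an integer-valued summable $w$ would be a polynomial and $f$ would divide $g$.

Now take any admissible finite range Hamiltonian on the infinite lattice, of any strength, at any $T>0$. Its equilibrium states are faithful~\cite{BR}, so $\Var\Theta_0>0$. A sufficiently large truncation of $\Theta_0$ is then a strictly local operator whose normalized autocorrelation stays as close to one as we please, for all times. The relaxation time is thus infinite. This applies equally to the spin models of Ref.~\cite{LSPR} in $d\ge2$, for every spin, although the memory may reside in complicated observables.

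We record one more consequence of Eq.~\eqref{homoclinic}. The only irreducible factor of a binomial $1-X^v$ with zero total charge is, up to a unit, a binomial $1-X^{v_0}$. If $f$ were of this form, $g=fw$ would sum to zero along every line parallel to $v_0$, and would be divisible by $f$. Hence no neutral pattern has weight two. Zero total charge makes the weight even, so every nonzero neutral pattern has weight at least four.

\subsection{Fractons at low density}
\label{low}

Call a nonzero neutral pattern a {\it cluster} if its restriction to any proper nonempty subset of its support fails to be neutral. By repeated splitting, every neutral pattern is a sum of clusters with disjoint supports. In the cubic code, four defects can form a neutral pattern of arbitrarily large size. Nothing of the kind happens here.

\begin{lemma}
\label{count}
For atoral $f$ there is a constant $K$ such that every cluster of weight $m$ has diameter at most $Km$, and at most $K^m$ clusters of weight $m$ contain a given site.
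\end{lemma}

{\it Proof.} Let $c=fh$ be a cluster of weight $m$, and put $u=wc=gh$. Then
\beq
gc=fu,\qquad |\supp u|\le\|u\|\le\|w\|\,m ,
\eeq
because $u$ is integer-valued. Let $f$ and $g$ be supported within distance $r$ of the origin, in the maximum norm. Split $\supp c\cup\supp u$ into connected components, joining sites at distance at most $2r$, and let $c_j,u_j$ be the restrictions to component $j$. The functions $gc_j-fu_j$ have disjoint supports and sum to zero, so each vanishes. As $f$ is prime and does not divide $g$, each $c_j$ is neutral.

It follows that $\supp c$ lies in a single component. This component has at most $N=\lceil(1+\|w\|)m\rceil$ sites, and so has diameter at most $2rN$. It is traced out by a walk of $2N$ steps around a spanning tree, starting from the given site, which leaves at most $(4r+1)^{2dN}$ possibilities. On each there are at most $2^{2m+N}$ integer functions of weight $m$. $\square$

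We call a state {\it $s$-dilute} if
\beq
\label{dilute}
\Big\langle\exp\Big(s\sum_{x\in S}|\rho_x|\Big)\Big\rangle\le2^{|S|}\quad\text{for all }S\subset\Omega .
\eeq

\begin{theorem}
\label{lowthm}
For atoral $f$ there are $s_0$ and $C$, depending only on $f$, with the following property. Let an admissible evolution take $\omega$ to $\omega'$, and let $s\ge s_0$. Suppose that either (a) both states are $s$-dilute, or (b) the model has only positive charges and $\omega$ is $s$-dilute. Then
\beq
\label{site}
\D(\rho_x)\le Ce^{-2s}\quad\text{for every }x .
\eeq
For the move in Eq.~\eqref{laplace}, also $\D(Q_\phi)\le C_\psi e^{-2s}\ell^2$.
\end{theorem}

{\it Proof.} The two states assign the same probability to each sector. Draw a sector with this probability. Conditioned on it, draw $\rho$ and $\rho'$ independently from the charge distributions of $\omega$ and $\omega'$. For a function $A$ of the charges, let $O$ be the conditional mean of $A(\rho)$ given the sector. Equation~\eqref{mazur} becomes
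\beq
\label{pair}
\D(A)\le2\,\mathbb E\,[A(\rho')-A(\rho)]^2 .
\eeq

Decompose $\rho'-\rho$ into disjoint clusters by any fixed rule. Let $m_x$ be the weight of the cluster containing $x$, or zero if there is none. If a given cluster $c$ of weight $m$ occurs, then $\rho$ or $\rho'$ has weight at least $m/2$ on $\supp c$. In case (b) this is true of $\rho$ itself: the negative part of $c$ has weight exactly $m/2$, and it cannot exceed $\rho$ because $\rho'\ge0$. In either case, Markov's inequality and Eq.~\eqref{dilute} bound the probability of $c$ by $2\cdot2^me^{-sm/2}$. Lemma~\ref{count} then gives
\beq
\mathbb P(m_x=m)\le2\,\big(2Ke^{-s/2}\big)^m .
\eeq
Only $m\ge4$ contributes, so for $e^{s/2}\ge4K$ we have $\mathbb E\,m_x^6\le Ce^{-2s}$. Since $|\rho'_x-\rho_x|\le m_x$, this proves Eq.~\eqref{site}.

For the Laplacian, every cluster has zero charge and zero dipole moment. Taylor's theorem gives $|\sum_y\phi_yc_y|\le C\ell^{-2}m(Km)^2$, and hence
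\beq
|Q_\phi(\rho')-Q_\phi(\rho)|\le C\ell^{-2}\sum_{x\in\supp\phi}m_x^3 .
\eeq
The sum has $O(\ell^3)$ terms, so the root mean square of the right side is at most $Ce^{-s}\ell$. We conclude by Eq.~\eqref{pair}. $\square$

In App.~\ref{applow} we show that the Gibbs state of $H$ is $s_0$-dilute once $\beta W\ge b_0(q)$ and $\Lambda/W$ is small enough. Case (a) then proves Eq.~\eqref{area} in this range of temperatures.

Theorem~\ref{lowthm} also localizes individual fractons. The state $\propto e^{-\beta H_0}$ is $s$-dilute for $e^s=e^{\beta W/2}/3q$, because $(1+1/3q)^{2q}<2$, and $\Var\rho_x$ is of order $e^{-\beta W/2}$. At low $T$, any admissible dynamics preserving this state therefore obeys
\beq
\frac{\operatorname{Re}\av{\rho_x(t)\rho_x}}{\av{\rho_x^2}}\ge1-C_q\,e^{-W/2T}\qquad\text{for all }t .
\eeq

Case (b) makes no assumption about equilibrium. A dilute gas of like charges stays frozen even if it is driven, and even if the neutral degrees of freedom are infinitely hot.

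\subsection{Fractons at high temperature}
\label{high}

At high temperature the charges are dense and the cluster expansion above is of no use. We use instead a conserved quantity of longer range.

Let $G$ be the lattice Green function, with $fG=1$ and $G\to0$ at infinity. For a bond $e$ from $x$ to a neighbor $x'$, the field on $e$ due to a unit charge at $y$ is $p^e_y=G_{x-y}-G_{x'-y}$. Writing $[v]=1+|v|$, we have
\beq
\label{field}
|p^e_y|\le C[y-e]^{-2},\qquad |p^e_y|\le1/6 .
\eeq
The first bound is standard~\cite{LL}. The second follows from the maximum principle, since $p^e$ is harmonic away from $x$ and $x'$, where it equals $\pm1/6$.

With $\delta\rho_y=\rho_y-\av{\rho_y}$, define the Coulomb field
\beq
P_e=\sum_{y\in\Omega}p^e_y\,\delta\rho_y .
\eeq
Adding $fh$ to $\rho$ changes $P_e$ by the integer $h_x-h_{x'}$, so $e^{2\pi iP_e}$ is a function of the sector. Summation by parts over the bonds of $\mathbb Z^3$ gives
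\beq
\label{parts}
Q_\phi-\av{Q_\phi}=\sum_e(\nabla\phi)_eP_e,\qquad(\nabla\phi)_e=\phi_x-\phi_{x'} .
\eeq
We will show that $P_e$ can be replaced in this sum by a function of $e^{2\pi iP_e}$.

We need the generating function
\beq
F(\theta)=\log\av{e^{i\theta\cdot\delta\rho}},\qquad|\theta_y|\le2\pi/3 ,
\eeq
which vanishes together with its gradient at $\theta=0$. In App.~\ref{apphigh} we show that there is $\delta_0(q,r_0)>0$ such that, for $\beta\Lambda\le\delta_0$, the expectation never vanishes and
\beq
\label{cumulants}
|\partial_{y_1}\cdots\partial_{y_j}F|\le Ce^{-\operatorname{diam}\{y_1,\dots,y_j\}},\qquad j=2,3 .
\eeq
Define
\beq
U_e=e^{2\pi iP_e-F(2\pi p^e)},\qquad R_e=U_e-1-2\pi iP_e .
\eeq
Then $U_e$ is a function of the sector, and $R_e$ is the error made by linearizing it. This error is not small, but its correlations decay faster than those of $P_e$.

\begin{lemma}
\label{remainder}
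$|\av{R_e^*R_{e'}}|\le C[e-e']^{-2}$.
\end{lemma}

{\it Proof.} Put $r=[e-e']$, $\theta=-2\pi p^e$, and $\theta'=2\pi p^{e'}$. For $a,b\in[0,1]$, Eq.~\eqref{field} allows us to define
\beq
\Gamma(a,b)=F(a\theta+b\theta')-F(a\theta)-F(b\theta')
\eeq
and $\mu=\partial_a\partial_b\Gamma=\sum_{y,z}\theta_y\theta'_z\,\partial_y\partial_zF(a\theta+b\theta')$. Equations~\eqref{field} and \eqref{cumulants} give, in three dimensions,
\begin{align}
|\mu(0,0)|&\le C\sum_y[y-e]^{-2}[y-e']^{-2}\le\frac Cr,\nonumber\\
|\mu(a,b)-\mu(0,0)|&\le C\sum_y[y-e]^{-4}[y-e']^{-2}\nonumber\\
&\quad+(e\leftrightarrow e')\le\frac C{r^2}.
\end{align}

The function $u(a)=\exp[ia\theta\cdot\delta\rho-F(a\theta)]$ satisfies $R_e^*=u(1)-u(0)-u'(0)$. The same holds for $R_{e'}$ with $\theta'$ and $b$ in place of $\theta$ and $a$, and the product of the two functions has mean $e^{\Gamma(a,b)}$. Since $\Gamma$ vanishes when $a=0$ or $b=0$,
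\begin{align}
\av{R_e^*R_{e'}}={}&e^{\Gamma(1,1)}-1-\partial_a\Gamma(0,1)\nonumber\\
&-\partial_b\Gamma(1,0)+\mu(0,0).
\end{align}
Each of $\Gamma(1,1)$, $\partial_a\Gamma(0,1)$, and $\partial_b\Gamma(1,0)$ is an average of $\mu$, and so equals $\mu(0,0)+O(r^{-2})$. Also $e^{\Gamma(1,1)}-1=\Gamma(1,1)+O(r^{-2})$. The four terms $\mu(0,0)$ cancel. $\square$

We now apply Eq.~\eqref{mazur} with
\beq
O=\av{Q_\phi}+\operatorname{Re}\sum_e(\nabla\phi)_e\frac{U_e-1}{2\pi i}.
\eeq
The gradient $\nabla\phi$ is $O(1/\ell)$ and is supported in a ball of radius $O(\ell)$. By Eq.~\eqref{parts} and Lemma~\ref{remainder},
\begin{align}
\D(Q_\phi)&\le C\sum_{e,e'}\frac{|(\nabla\phi)_e(\nabla\phi)_{e'}|}{[e-e']^2}\nonumber\\
&\le C\ell^{-2}\cdot\ell^3\cdot\ell=C\ell^2 .
\end{align}

Finally, we choose $\lambda_0\le\delta_0/b_0$, and small enough for Sec.~\ref{low} to apply. Every temperature then has either $\beta W\ge b_0$ or $\beta\Lambda\le\delta_0$, which completes the proof of Eq.~\eqref{area}.

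\section{Heat Transport}
\label{heat}

We next show that the same system conducts heat. As in the treatment of Ref.~\cite{PHN}, we keep the on-shell processes. We thus let $V$ be any admissible Hamiltonian with $[V,H_0]=0$, so that the excitation energy $H_0$ is conserved. We also let the neutral excitations hop incoherently at a rate $\gamma$:
\begin{align}
\label{lindblad}
\dot A&=i[H_0+V,A]+\mathcal SA,\nonumber\\
\mathcal SA&=\gamma\sum_{\av{xy}}(S_{xy}AS_{xy}-A),
\end{align}
where $S_{xy}$ swaps neighboring neutral qubits. This evolution is admissible, exchanges no excitation energy with the environment, and preserves $\omega\propto e^{-\beta H_0}$. Theorem~\ref{main} therefore applies to it.

Take $\Omega=\{1,\dots,L\}^3$ and the mode $\phi_x=\cos k(x_1-\frac12)$, with $k=\pi j/L$ and $0<j<L$. Define
\beq
E_\phi=\sum_x\phi_xh_x,\qquad v^2=\varepsilon^2\nu(1-\nu)\sum_x\phi_x^2 ,
\eeq
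where $\nu=(1+e^{\beta\varepsilon})^{-1}$ is the density of neutral excitations.

\begin{theorem}
\label{heatthm}
For every such $V$, the evolution in Eq.~\eqref{lindblad} satisfies
\beq
\max_{t'\le t}\D_{t'}(E_\phi)\ge v^2\min\Big\{\frac14,\ \gamma t\,(1-\cos k)\Big\}.
\eeq
\end{theorem}

{\it Proof.} Use the inner product $(A,B)=\Tr(\omega A^\dagger B)$ and its norm $|\cdot|$. Both $H_0+V$ and the swaps commute with $\omega$. Hence the commutator in Eq.~\eqref{lindblad} is anti-Hermitian, while $-\mathcal S$ is Hermitian and nonnegative.

Let $A_t$ be the evolution of $A_0=E_\phi$, and let $B=\varepsilon\sum_x\phi_x\tau_x$. Then $(B,A_0)=|B|^2=v^2$ and $-\mathcal SB=2\gamma(1-\cos k)B$. Keeping only this eigenvector of $\mathcal S$ gives
\beq
-\frac d{dt}|A_t|^2\ge4\gamma(1-\cos k)\,\frac{|(B,A_t)|^2}{v^2}.
\eeq
On the other hand,
\beq
\D_t(E_\phi)=|A_t-A_0|^2+\big(|A_0|^2-|A_t|^2\big),
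\eeq
and both terms are nonnegative. If $\D_{t'}\le v^2/4$ for all $t'\le t$, the first term shows that $|(B,A_{t'})|\ge v^2/2$ throughout. The second term is then at least $\gamma t(1-\cos k)v^2$ at time $t$. $\square$

For $k=\pi/L$, the energy in the mode changes by an amount comparable to its thermal fluctuations within a time $O(L^2/\gamma)$. The charge in the {\it same} mode never changes by more than a fraction $O(1/L)$ of its variance. If a thermal conductivity is defined by the Einstein relation $\D_t\simeq2\kappa T^2k^2t\sum_x\phi_x^2$, then
\beq
\kappa\ge\frac{\gamma\,\varepsilon^2\nu(1-\nu)}{4T^2}>0
\eeq
for all on-shell interactions, however small $\gamma$ may be.

There are also fully isolated examples. Set $\gamma=0$, and let $V$ consist of any on-shell admissible interaction among the charged qubits, together with XX hopping of amplitude $J$ for the neutral qubits along the first axis. The neutral qubits are then free fermions. In terms of their single particle propagator $\mathcal U(t)$,
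\beq
\D_t(E_\phi)\ge\varepsilon^2\nu(1-\nu)\sum_{x,y}|\mathcal U_{xy}|^2(\phi_x-\phi_y)^2 .
\eeq
In the bulk $\sum_y|\mathcal U_{xy}|^2|x-y|^2=2J^2t^2$, so heat moves ballistically.

\section{Models with Coprime Moves}
\label{coprime}

It matters that our model has only one move. The scalar charge theory~\cite{Pretko} has the moves $(1-X_1)^2$ and $(1-X_2)^2$, among others. The $U(1)$ cubic code~\cite{BB,Gromov} has the moves $X_1+X_2+X_3-3$ and $X_1X_2+X_2X_3+X_3X_1-3$. Each model thus contains two coprime moves $f_1,f_2$, where the coefficients of $f_1$ have no common divisor. Sectors are now classes modulo the ideal generated by all moves. We show that the selection rules of any such model leave no local charge memory that is uniform in the range of the dynamics.

We first count classes modulo $f_1$ alone. Choose an integer linear form on $\mathbb Z^d$ whose maximum on $\supp f_1$ is attained at a single point, where $f_1$ has coefficient $a$. Given a pattern $c$, we can cancel the top layer of $ac$ by subtracting a multiple of $f_1$. This multiplies the weight by at most $2\|f_1\|$ and enlarges the support by a bounded distance. For patterns in a cube of side $r$, a fixed sequence of $O(r)$ such steps leaves a remainder in a slab of $O(r^{d-1})$ sites. The remainder determines the class of $c$, since $a$ and $f_1$ are coprime. Patterns of weight at most $M$ therefore occupy at most
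\beq
\label{classes}
\exp\left[Cr^{d-1}(r+\log M)\right]
\eeq
classes modulo $f_1$.

Now suppose that the charge configurations in the cube occupy $N_r$ sectors, and choose one representative of each. Form all sums $\sum_{j=0}^{r-1}f_2^{\,j}a_j$ of representatives $a_j$. These sums are distinct modulo $f_1$. Otherwise, cancelling the power of $f_2$ at the first index where two of them differ would put two distinct representatives in the same sector. The sums lie in a cube of side $O(r)$ and have weight at most $e^{Cr}$. By Eq.~\eqref{classes}, $N_r^{\,r}\le e^{Cr^d}$, so
\beq
\log N_r\le Cr^{d-1}.
\eeq
This area law is a quantitative form of the vanishing entropy theorem for such modules~\cite{LSW}.

In the product state $\propto e^{-\beta H_0}$, the mutual informations between the individual charges in a cube and the sector of that cube sum to at most $\log N_r$. Some position in the cube therefore has mutual information at most $C/r$. By Pinsker's inequality, the conditional mean of the charge there has variance at most $C'/r$.

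Consider the dynamics that, at unit rate for each cube of side $r$, redraws the charged qubits in that cube from the product state conditioned on the sector of the cube. It is admissible and reversible. Its long time limit is the projection onto the functions fixed by all these conditional expectations. For any site at distance more than $r$ from the boundary, we may choose the most favorable cube containing it, and obtain
\beq
\lim_{t\to\infty}\av{\rho_x(t)\rho_x}\le C'/r .
\eeq
At fixed $T>0$ the memory thus disappears as the range grows, in contrast to Theorem~\ref{lowthm}.

\section{Discussion and Conclusions}

We have shown that a translation invariant type~II fracton model with conserved $U(1)$ charge can localize that charge for infinite time. The localization holds at all temperatures, for all sufficiently weak admissible perturbations, and for any number of states per site. It coexists with heat conduction. This replaces the long but finite relaxation time of Ref.~\cite{PHN} by an infinite one, in the $U(1)$ setting that was proposed there.

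The charges need not be motionless for this to happen. By Eq.~\eqref{classes}, the sector fixes an entropy per site that is bounded independently of $q$ as $L\to\infty$, whereas the entropy of $\rho_x$ at infinite temperature grows as $\frac12\log q$. For large $q$ the selection rule leaves most of the microscopic entropy free, yet it fixes the long wavelength density. Our constants grow rapidly with $q$, so subdiffusion may well be seen over a wide range of intermediate scales.

The results have three limitations. First, as in other $U(1)$ fracton theories, the selection rule is a Gauss law or a symmetry. It does not arise from topological order among qubits, and ordinary single particle hopping would violate it. Theorem~\ref{main} concerns Hamiltonians for the charges, with no electric field energy. Second, the insulating behavior is proved for generic isolated systems, but heat conduction is proved only for the two families in Sec.~\ref{heat}. We expect it to be generic. Third, the high temperature argument uses the three-dimensional Coulomb field, and does not extend to two dimensions.

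It would be interesting to know whether the two-dimensional Laplacian model has a transition between frozen and subdiffusive behavior at long wavelengths, as the analogy with Ref.~\cite{GS} suggests. The fate of single moves that are not atoral, and are not binomials, is also open.

\appendix

\section{Details on the Gibbs State}

\subsection{Low temperature}
\label{applow}

We show that, for any fixed $s$, the Gibbs state is $s$-dilute when $T/W$ and $\Lambda/W$ are small enough. Let $n_S=\sum_{x\in S}n_x$, which bounds $\sum_{x\in S}|\rho_x|$. Put $t_0=2s/W$, and assume that $t_0\le\beta/2$. Define
\beq
H'=H-\frac W4n_S,\qquad H^{(a)}=e^{an_S}He^{-an_S},
\eeq
and let $Z$ and $Z'$ be the partition functions of $H$ and $H'$. Only terms of $V$ touching $S$ are affected by the conjugation, so $\|H^{(a)}-H\|\le C_s\Lambda|S|$ for $0\le a\le s/2$.

With $\delta=t_0/N$ and $a_j=js/2N$, we have the telescoping product
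\beq
e^{sn_S/2}e^{-t_0H}=\prod_{j=N-1}^{0}e^{\delta Wn_S/4}\,e^{-\delta H^{(a_j)}}.
\eeq
Each factor equals $[1-\delta(H^{(a_j)}-H)+O(\delta^2)]e^{-\delta H'}$. Its Schatten norm of index $\beta/\delta$ is thus at most $[1+\delta C_s\Lambda|S|+O(\delta^2)]Z'^{\,\delta/\beta}$. We multiply on the right by $e^{-(\beta/2-t_0)H}$, apply H\"older's inequality, and let $N\to\infty$ at fixed $L$, to find
\beq
\av{e^{sn_S}}=\frac{\|e^{sn_S/2}e^{-\beta H/2}\|_2^2}{Z}\le e^{2t_0C_s\Lambda|S|}\Big(\frac{Z'}Z\Big)^{2t_0/\beta}.
\eeq

Deleting the terms of $V$ that touch $S$ changes each of $\log Z$ and $\log Z'$ by at most $C\beta\Lambda|S|$, and decouples $S$ from the rest. Hence
\beq
Z'/Z\le e^{2C\beta\Lambda|S|}\big(1+e^{-\beta W/4}\big)^{2q|S|}.
\eeq
Using $2t_0/\beta\le1$, we obtain
\beq
\av{e^{sn_S}}\le\Big[e^{C'_s\Lambda/W}\big(1+e^{-\beta W/4}\big)^{2q}\Big]^{|S|}.
\eeq
The bracket is at most $2$ when $\beta W$ exceeds a constant depending on $q$, and $\Lambda/W$ is below a constant depending on $s$, $q$, and $r_0$.

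\subsection{High temperature}
\label{apphigh}

We derive Eq.~\eqref{cumulants} by a standard polymer expansion, similar to that of Ref.~\cite{NR}. Allow each $\theta_y$ to be complex, within distance $1/4$ of $[-2\pi/3,2\pi/3]$. In the state $\propto e^{-\beta H_0}$, a single site has characteristic function
\beq
z(\theta)=(1-\nu_c+\nu_ce^{i\theta})^q(1-\nu_c+\nu_ce^{-i\theta})^q ,
\eeq
where $\nu_c=(1+e^{\beta W/2})^{-1}$. For real $\theta$ in the interval, each bracket has modulus at least $\cos(\theta/2)\ge1/2$. Throughout the complex domain its modulus is at least $\frac12-(e^{1/4}-1)>\frac15$. So $|z|\ge5^{-2q}$ at every temperature.

Expand $e^{-\beta H}$ in a Dyson series in $V$, and group the terms according to the set of $V_x$ that they contain. Since $H_0$ is on-site, the contribution of a set factorizes over its connected components $Y$, which we call polymers. Thus
\beq
\frac{\Tr(e^{i\theta\cdot\rho}e^{-\beta H})}{\Tr e^{-\beta H_0}}=\prod_yz(\theta_y)\sum_{\{Y\}}\prod_Y\zeta_Y(\theta),
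\eeq
where the sum is over families of polymers with disjoint supports. Each $\zeta_Y$ is analytic and depends only on the $\theta_y$ in its support. H\"older's inequality in the Dyson series and the lower bound on $z$ give
\beq
|\zeta_Y|\le\big(5^{2q}e^{q/4}\big)^{|\supp Y|}\big(e^{\beta\Lambda}-1\big)^{|Y|},
\eeq
where $|Y|$ is the number of terms in $Y$.

At most $C^n$ polymers with $n$ terms contain a given site, and their supports have size and diameter at most $Cn$. For $\beta\Lambda\le\delta_0(q,r_0)$ we therefore have
\beq
\sup_y\sum_{Y:\,y\in\supp Y}|\zeta_Y|\,e^{|\supp Y|+\operatorname{diam}Y}\le1 .
\eeq
Under this condition, the theorem of Koteck\'y and Preiss~\cite{KP} states that the polymer sum is nonzero and that its logarithm is an absolutely convergent sum over connected families of polymers. Moreover, the families that contain a given site and have diameter at least $R$ contribute at most $e^{-R}$ in total.

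Only families containing all of $y_1,\dots,y_j$ contribute to $\partial_{y_1}\cdots\partial_{y_j}F$, apart from the bounded on-site derivatives of $\log z$. Cauchy's estimate applied to their sum gives Eq.~\eqref{cumulants}.

\subsection{Compressibility}
\label{compress}

It remains to bound $\Var Q_\phi$ from below. Constants here may depend on the temperature and the couplings. At each site pick the raising or lowering operator $b_x$ of one charged qubit, whichever has $\av{b_x^\dagger b_x}\ge1/2$. Let $\sigma_x=\pm1$ be the charge that it adds. Define
\beq
a_x=\int dt\,\chi(t)\,e^{iHt}b_xe^{-iHt},
\eeq
where $\chi$ is a normalized Gaussian, narrow enough that $\|a_x-b_x\|\le1/4$. Then $\av{a_x^\dagger a_x}\ge1/5$. The operator $\omega^{-1}a_x\omega$ is given by the same integral with $\chi(t+i\beta)$ in place of $\chi(t)$. By the Lieb--Robinson bound~\cite{LR}, both $a_x$ and
\beq
\Xi_x=\omega^{-1}a_x\omega\,a_x^\dagger-a_x^\dagger a_x
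\eeq
are bounded and localized near $x$ with exponential tails, uniformly in $L$.

Cyclicity of the trace gives $\av{\Xi_xA}=\av{a_x^\dagger[A,a_x]}$ for every $A$. Taking $A=1$ and $A=\Xi_y^\dagger$ shows that $\av{\Xi_x}=0$ and $|\av{\Xi_x\Xi_y^\dagger}|\le Ce^{-c|x-y|}$. Since $H$ conserves the total charge, $[Q_\phi,a_x]=\sigma_x\phi_xa_x+O(1/\ell)$. For $\Xi=\sum_{x\in\Omega}\sigma_x\phi_x\Xi_x$ we conclude that
\begin{align}
|\av{\Xi Q_\phi}|&\ge\frac15\sum_{x\in\Omega}\phi_x^2-C\ell^2,\nonumber\\
\av{\Xi\Xi^\dagger}&\le C\sum_{x\in\Omega}\phi_x^2 .
\end{align}
The Cauchy--Schwarz inequality $|\av{\Xi Q_\phi}|^2\le\av{\Xi\Xi^\dagger}\Var Q_\phi$ now gives $\Var Q_\phi\ge c\ell^3$ for large $\ell$.

\end{document}
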